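\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}

\title{Re-entrant phase boundaries in finitely connected vector spin systems with random matrix interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $d$-component unit spins on sparse random graphs, coupled by random rotations from a resonant ensemble. Coolen et al conjectured that in such models the boundary between the ferromagnet and the spin glass lies at the connectivity $c_*$ of the triple point, whatever the temperature. We prove that this is false for every $d\geq2$, including XY and Heisenberg spins. For weakly biased ensembles, and for all but finitely many temperatures between $10J$ and that of the triple point, the spin-glass phase extends strictly beyond $c_*$. On cooling, the system passes from a paramagnet to a ferromagnet and then loses its magnetization again. For arbitrary bias, and all but countably many temperatures below the triple point, we show that the magnetization is smaller than every power of $c-c_*$. The proofs make no assumption about replica symmetry or the way it is broken.
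\end{abstract}

\section{Introduction}

Since the work of Viana and Bray \cite{VB}, spin systems on sparse random graphs have served as an intermediate step between fully connected spin glasses and real magnets. Their extension to vector spins coupled by random rotations is due to Coolen et al \cite{C}. These authors derived the replica-symmetric (RS) theory, and from it the lines where the paramagnet (P) becomes unstable against ferromagnetic (F) and spin-glass (SG) order. Cavity treatments followed for XY spins \cite{SPH,LR} and Heisenberg spins \cite{DNR}. The third line of the phase diagram, between F and SG, cannot be reached by expanding around the paramagnet. In \cite{C} it was conjectured, following the Parisi--Toulouse hypothesis \cite{PT}, to be the horizontal segment through the triple point in the $(T,c^{-1})$ plane. The numerical data of \cite{C} were compatible with this.

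For models with a Nishimori line, gauge arguments show that this boundary is either independent of temperature or re-entrant \cite{N,ON}, but do not decide which. For Ising spins on the Bethe lattice, RS theory gives re-entrance \cite{CCCST}, and one step of replica symmetry breaking (RSB) removes much of it \cite{CKR}. For XY spins the line has been located numerically at the RS level \cite{LR}. For infinitely many components at $T=0$, a cavity calculation predicts a small displacement from the triple point value \cite{JMR}. RS calculations cannot settle the matter at finite $d$: in the Sherrington--Kirkpatrick model they give a re-entrance which RSB removes entirely \cite{T}. Rigorous examples of both vertical and re-entrant boundaries below the Nishimori point were recently given by Pei \cite{P}. We know of no such proof for finitely connected continuous spins.

Here we decide the question for the resonant ensemble of \cite{C}, with chirality density $(1+A\cos\omega)/2\pi$, and for its analogue in any dimension. The main result is Theorem \ref{th:main}. For small $A$, the system is an unmagnetized spin glass at points where the conjecture predicts a ferromagnet. Theorem \ref{th:PF} shows that the same system is a ferromagnet at a higher temperature. Theorem \ref{th:flat} gives a weaker statement for all $A$ and arbitrarily low temperatures.

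The mechanism is as follows. A random graph contains chains of sites of degree two. The bias of a chain towards alignment affects both the free energy and the information that the bonds carry about the ferromagnetic direction. The two effects depend differently on the length of the chain. By moving bias between chains of different lengths we can raise the free energy and still push the information below its threshold. Trading one local modification against another in this way is the idea of Aizenman and Grimmett \cite{AG}. Sites of degree two were used to lower an information threshold in \cite{MPW}, and interpolation in the bonds of a diluted model goes back to \cite{FL}. The difficulty with vector spins is that the free energy responds through infinitely many multi-replica order parameters, with both signs. We overcome it by showing that finitely many of them bound all the others, even in the presence of RSB.

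The paper is organized as follows. Section 2 defines the model. In section 3 we introduce adjustable chains and calculate their effect on the free energy. Section 4 derives the bound on the order parameters, which we apply to the F$\to$SG transition in section 5. Section 6 treats the transitions away from the paramagnet, and section 7 assembles the phase diagram.

\section{Definitions}

We take $N$ spins $\sigma_i$ on the unit sphere $S_{d-1}\subset\mathbb R^d$, $d\geq2$, with Hamiltonian
\begin{equation}
H=-J\sum_{i<j}c_{ij}\,\sigma_i\cdot U_{ij}\sigma_j ,\qquad U_{ji}=U_{ij}^\dagger .
\end{equation}
We put $J=1$ and $\beta=1/T$. The $c_{ij}\in\{0,1\}$ are independent with mean $c/N$. Let $\rmd U$ be the Haar probability measure on $SO(d)$, let $\ev$ be a fixed unit vector, and define
\begin{equation}
P_r(\rmd U)=[1+r\chi(U)]\,\rmd U,\qquad \chi(U)=d\;\ev\cdot U\ev,\qquad |r|\leq 1/d .
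\label{eq:ens}
\end{equation}
We call $r$ the \emph{bias}. The $U_{ij}$ are drawn independently from $P_\rho$, with $0<\rho\leq1/d$. For $d=2$ this is the resonant ensemble of \cite{C} with amplitude $A=2\rho$.

Let $\nu$ be the uniform probability measure on $S_{d-1}$. Let $Y_l(\sigma)$ be the vector of the $D_l$ real orthonormal spherical harmonics of degree $l$, so that $|Y_l|^2=D_l$ and $Y_1=\sqrt d\,\sigma$. The normalized Boltzmann factor is
\begin{equation}
\frac{e^{\beta\sigma\cdot\sigma'}}{\int\nu(\rmd\sigma'')e^{\beta\sigma\cdot\sigma''}}=1+g(\sigma\cdot\sigma'),\qquad
g(\sigma\cdot\sigma')=\sum_{l\geq1}\lambda_l\,Y_l(\sigma)\cdot Y_l(\sigma'),
\end{equation}
with $\lambda_l=I_{l+d/2-1}(\beta)/I_{d/2-1}(\beta)$. We write $\lambda=\lambda_1$, so $0<\lambda_l\leq\lambda<1$, and
\[
\theta=g(1)=\sum_l\lambda_lD_l\leq e^\beta-1 .
\]
Thermal and disorder averages are denoted by $\bra\cdots\ket$ and $\E$. With $M=N^{-1}\sum_i\sigma_i$ we define
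\begin{gather*}
Z=\int\prod_i\nu(\rmd\sigma_i)\prod_{c_{ij}=1}[1+g(\sigma_i\cdot U_{ij}\sigma_j)],\\
\phi_N=N^{-1}\E\log Z,\qquad m_N^2=\E\bra|M|^2\ket .
\end{gather*}
Thus $-T\phi_N$ is the free energy per spin minus its paramagnetic value. The phases are
\begin{align*}
&\text{P}: && m_N\to0,\quad \phi_N\to0,\\
&\text{F}: && \liminf m_N>0,\\
&\text{SG}: && m_N\to0,\quad \limsup\phi_N<0 .
\end{align*}
For the ensemble (\ref{eq:ens}), the bifurcation conditions of \cite{C} read $c\rho\lambda=1$ and $c\lambda^2=1$. They meet at the triple point
\begin{equation}
c_*=\rho^{-2},\qquad \lambda(\beta_*)=\rho .
\end{equation}
The conjecture of \cite{C} predicts phase F whenever $c>c_*$ and $\beta>\beta_*$.

For an orthogonal representation $R$ of $SO(d)$, put
\[
\Pi_0=\int\rmd U\,R(U),\qquad \Pi=\int\rmd U\,\chi(U)R(U).
\]
Since $U\ev$ is uniform on the sphere, $\int\rmd U\,\chi(U)\chi(U^\dagger V)=\chi(V)$. Also $\chi(U^\dagger)=\chi(U)$ and $\int\rmd U\chi=0$. Hence $\Pi$ is an orthogonal projection with $\Pi\Pi_0=0$. For the same reason, the product of independent matrices with biases $r$ and $r'$ has law $P_{rr'}$.

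On $\mathbb R^d$, $\Pi$ is the identity if $d=2$ and the projection on $\ev$ if $d\geq3$. In the latter case the law of the disorder is invariant under rotating any single spin about $\ev$. Therefore, for all $d$,
\begin{equation}
m_N^2=\E\bra|\Pi M|^2\ket+O(N^{-1}).
\label{eq:PiM}
\end{equation}

We use two standard facts throughout. First, changing one bond changes $\log Z$ by at most $2\beta$, so the bounded-differences inequality applies. Second, a sparse random graph with independent marks converges locally in probability to the marked Poisson tree \cite{H}. Site averages of uniformly integrable local functions therefore converge in $L^1$ to their means on the tree. The values of constants $C$ may change from line to line.

\section{Calculation of the disorder-averaged free energy per spin}

\subsection{Chains with adjustable bias}

In sections 3--5 we assume $c_*\leq c\leq2c_*$. Colour each site grey with probability $\eta=1/(4c_*)$ and white otherwise, independently. The grey subgraph is subcritical, since $\eta c\leq\frac12$. For $k\geq2$, a \emph{$k$-chain} is a path of $k$ bonds whose end sites are white and whose interior sites are grey and of degree two. There are $\tau_kN+o(N)$ of them, with
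\begin{equation}
\tau_k=\tfrac12(1-\eta)^2c^k\eta^{k-1}e^{-c(k-1)}\geq\big(e^{-2c_*}/4\big)^k .
\label{eq:tau}
\end{equation}
Integrating out the interior spins turns a $k$-chain into one bond with factor $1+g_k(\sigma_i\cdot V\sigma_j)$. Here $V$ has bias $\rho^k$, and
\[
g_k(\sigma\cdot\sigma')=\sum_{l\geq1}\lambda_l^k\,Y_l(\sigma)\cdot Y_l(\sigma').
\]
The values of $1+g_k$ are averages of values of $1+g$. The ratio of any two is therefore at most $e^{2\beta}$, as for an ordinary bond.

Given a finite set $\mathcal K$ of lengths, biases $r=(r_k)_{k\in\mathcal K}$ and $0\leq\gamma\leq\frac14$, we define an auxiliary model in three steps.
\begin{enumerate}
\item Delete all $k$-chains with $k\in\mathcal K$, keeping their end sites.
\item For each $k\in\mathcal K$, insert an independent Poisson($\tau_kN$) number of bonds of type $g_k$. They have independent uniform white end sites and bias $r_k$.
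\item Multiply the Boltzmann weight by $\exp(\gamma N_w|\Pi M_w|^2)$, where $N_w$ is the number of white sites and $M_w$ is their mean spin.
\end{enumerate}
Let $\psi_N(r,\gamma)$ be the value of $N^{-1}\E\log Z$ in this model. Let $\psi_N^0$ be its value when $\gamma=0$ and all bonds are unbiased.

Given the rest of the graph, the deleted chains had independent uniform pairs of white end sites. At $\bar r=(\rho^k)_{k\in\mathcal K}$ the auxiliary and original graphs can therefore be coupled so that they differ in $o(N)$ bonds. This gives $\psi_N(\bar r,0)=\phi_N+o(1)$, and likewise $\psi^0_N=\phi_N|_{\rho=0}+o(1)$. In the original model the colours are independent of the spins, so $M_w-M\to0$ in mean square. Jensen's inequality and (\ref{eq:PiM}) then give
\begin{equation}
\psi_N(\bar r,\gamma)-\psi_N(\bar r,0)\geq\gamma(1-\eta)\,m_N^2-o(1).
\label{eq:jensen}
\end{equation}

\subsection{Order parameters and derivatives of the free energy}

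A \emph{mode} is a sequence $\ell=(l_1,\ldots,l_n)$ of positive integers, of any length $n=n(\ell)\geq1$. Take $n$ independent replicas $\sigma^1,\ldots,\sigma^n$ of the auxiliary system, and define
\begin{gather*}
\mu_\ell=\prod_\alpha\lambda_{l_\alpha},\qquad D_\ell=\prod_\alpha D_{l_\alpha},\qquad Y_\ell(i)=\bigotimes_\alpha Y_{l_\alpha}(\sigma_i^\alpha),\\
Q_\ell=\Pi\,\frac1{N_w}\sum_{i\ \mathrm{white}}Y_\ell(i),\qquad q_\ell=\E\bra|Q_\ell|^2\ket\in[0,D_\ell].
\end{gather*}
The $q_\ell$ measure the breaking of gauge symmetry. The first is $q_{(1)}=d\,\E\bra|\Pi M_w|^2\ket$, so
\begin{equation}
0\leq\partial_\gamma\psi_N\leq q_{(1)} .
\label{eq:dgamma}
\end{equation}
The bonds of type $g_k$ form a Poisson process. Hence
\[
\frac{\partial\psi_N}{\partial r_k}=\tau_k\,\E\,\frac1{N_w^2}\sum_{i,j\ \mathrm{white}}\int\rmd V\,\chi(V)\log\bra1+g_k(\sigma_i\cdot V\sigma_j)\ket ,
\]
where $\bra\cdots\ket$ is the Gibbs measure of the same auxiliary model for every $k$. For large $k$ we have $g_k(1)\leq\lambda^{k-1}\theta<1$, and we may expand the logarithm. Since
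\[
\bra g_k\ket^n=\sum_{n(\ell)=n}\mu_\ell^k\,\bra Y_\ell(i)\cdot R(V)Y_\ell(j)\ket ,
\]
we obtain the absolutely convergent series
\begin{equation}
\frac{\partial\psi_N}{\partial r_k}=\tau_k\sum_\ell\frac{(-1)^{n(\ell)-1}}{n(\ell)}\,\mu_\ell^k\,q_\ell .
\label{eq:dr}
\end{equation}
For Ising spins only odd $n$ would contribute. For $d\geq2$ both signs occur, at arbitrarily small values of $\mu_\ell$.

\subsection{Comparison with uniformly distributed chiralities}

Give each bond $b$ the weight $r_b^2$, where $r_b$ is its bias, and give a path the product of the weights of its bonds. On the limiting tree, consider the paths that start from a white site and stop at the next white site. Their expected total weight is
\begin{equation}
\Lambda(r)=\frac{(1-\eta)c\rho^2}{1-\eta c\rho^2}+\frac{2}{1-\eta}\sum_{k\in\mathcal K}\tau_k\,(r_k^2-\rho^{2k}).
\label{eq:Lambda}
\end{equation}
The first term is $\sum_{k\geq1}c^k\eta^{k-1}(1-\eta)\rho^{2k}$, and the second corrects for the modified chains. We note that $\Lambda(\bar r)\leq1+(c-c_*)$.

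\begin{lemma}\label{lem:info}
If $\Lambda(r)<1$, then $\psi_N(r,0)-\psi_N^0\to0$ at every temperature.
\end{lemma}

\begin{proof}
Fix the graph, with bond set $B$. Replace $U_{ij}$ by $h_iU_{ij}h_j^\dagger$, with independent Haar rotations $h_i$. This leaves $Z$ unchanged. Writing $\xi_i=h_i\ev$, the new matrices have density
\[
L=\int\prod_i\nu(\rmd\xi_i)\prod_{b=(ij)\in B}(1+d\,r_b\,\xi_i\cdot U_{ij}\xi_j)
\]
with respect to Haar measure. Their relative entropy is at most $\log\Xi$, where $\Xi$ is the Haar average of $L^2$. By bounded differences and the entropy inequality, the biased and unbiased averages of $\log Z$ differ by at most $\beta(2|B|\log\Xi)^{1/2}$. It suffices to show that $\E\log\Xi=o(N)$.

The orthogonality relations on $SO(d)$ give
\[
\Xi=\E_s\prod_{b=(ij)\in B}(1+r_b^2\,s_i\cdot s_j),\qquad s_i=\sqrt d\,\Pi z_i ,
\]
with $z_i$ independent and uniform on the sphere. For $0\leq t\leq1$ and $B'\subset B$, write
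\[
[f]_{B'}=\E_s\,f\prod_{b=(ij)\in B'}(1+t\,r_b^2\,s_i\cdot s_j).
\]
Each factor is non-negative, because $r_b^2\leq d^{-2}$ and $|s_i|^2\leq d$. Take $\ev$ as the first axis. All monomials in the components $s_i^a$ then have non-negative mean, so $[1]_{B'}\leq[1]_B$.

For a monomial $F(z)$ of total degree $n$ and of degree $n_a$ in $z^a$, the moments on the sphere obey $\E[(z^a)^2F]=\frac{n_a+1}{d+n}\E F$. It follows that $\E[s^aF]\leq\E[\partial F/\partial s^a]$ for every polynomial $F(s)$ with non-negative coefficients. If $i\neq j$ and there is no self-loop at $i$, this gives an inequality of Simon's type \cite{S}:
\[
[s_i^as_j^a]_{B'}\leq\sum_{b'=(ii')\in B'}r_{b'}^2\,[s_{i'}^as_j^a]_{B'\setminus b'} .
\]
For fixed $u$, all but $o(N)$ bonds $b=(ij)$ have a neighbourhood of radius $u$ that is a tree. For these we iterate the inequality $u$ times and find
\[
[s_i\cdot s_j]_{B\setminus b}\leq d\,\min\{1,W_u(i)\}\,[1]_B ,
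\]
where $W_u(i)$ is the total weight of the paths of $u$ bonds from $i$. Now
\[
\partial_t\log[1]_B=\sum_{b=(ij)}r_b^2\,\frac{[s_i\cdot s_j]_{B\setminus b}}{[1]_B}.
\]
Integrating over $t$, we see that $\limsup N^{-1}\E\log\Xi$ is at most the tree average of $\deg(i)\min\{1,W_u(i)\}$. Since $\Lambda<1$ and $\eta c\rho^2<1$, the branching property gives $\sum_u\E W_u<\infty$. The bound therefore tends to zero as $u\to\infty$.
\end{proof}

\section{Reduction to finitely many order parameters}

We will be able to choose the signs of finitely many terms in (\ref{eq:dr}). The next lemma controls the others. Its proof is an inequality between a strong and a weak norm, in the spirit of Lasota and Yorke \cite{LY}.

\begin{lemma}\label{lem:finite}
Suppose $\beta_*<1/10$. There are a finite set $\mathcal F$ of modes and a constant $C$, depending only on $d$ and $\rho$, with the following property. Fix $\beta\in[\beta_*,1/10]$ and any admissible $c,\mathcal K,r,\gamma$. Along any sequence $N\to\infty$ on which all $q_\ell$ converge, their limits obey
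\begin{equation}
q_\ell\leq C\,9^{n(\ell)}D_\ell\sum_{\ell'\in\mathcal F}q_{\ell'}\qquad\text{for all }\ell .
\label{eq:finite}
\end{equation}
\end{lemma}

The proof occupies the rest of this section. We define
\[
y_\ell^2=q_\ell/D_\ell,\qquad X_n^2=\theta^{-n}\!\sum_{n(\ell)=n}\mu_\ell|Q_\ell|^2,\qquad x_n^2=\E\bra X_n^2\ket .
\]
Then $x_n^2=\sum_{n(\ell)=n}w_\ell y_\ell^2$, where $w_\ell=\mu_\ell D_\ell/\theta^n$ is a probability distribution on the modes of length $n$. All of $y_\ell$, $X_n$ and $x_n$ lie in $[0,1]$.

\subsection{Removing the bias around one site}

Fix a mode $\ell$ of length $n$, and choose a white site $v$ uniformly. Then
\[
q_\ell=\E\bra\cO\ket,\qquad \cO=Q_\ell\cdot Y_\ell(v),\qquad |\cO|\leq D_\ell^{1/2}|Q_\ell| .
\]
The \emph{cluster} of $v$ consists of $v$ and the grey components adjacent to it. Let $\partial v$ be the set of bonds, of any type, that join the cluster to other white sites. The cluster has at most two sites on average, so $\E|\partial v|\leq4c_*+o(1)$ whatever the choice of $\mathcal K$.

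Let $\E_t$ denote the average when the biases on $\partial v$ are multiplied by $t\in[0,1]$. Its density with respect to $\E$ is
\[
\prod_{b\in\partial v}\frac{1+t\,r_b\chi(U_b)}{1+r_b\chi(U_b)} .
\]
This is a local function of $v$, with mean one given the graph. Its average over $v$ converges in $L^1$ to a constant, and so does that of its product with $|\partial v|$. Hence, for any bounded function $f\geq0$ of the disorder which does not depend on $v$,
\begin{equation}
\E_tf=\E f+o(1),\qquad \E_t[\,|\partial v|f\,]\leq4c_*\,\E f+o(1).
\label{eq:lln}
\end{equation}

The derivative of $\E_t\bra\cO\ket$ is a sum over $b\in\partial v$. In the term for $b$, the law of $U_b$ is replaced by the signed measure $r_b\chi(U)\rmd U$. Let $b$ join the cluster site $i$ to the white site $j$, and let it have type $g_k$, with $k=1$ for an ordinary bond. Let $\bra\cdots\ket'$ be the Gibbs measure without $b$. With $g^\alpha=g_k(\sigma_i^\alpha\cdot U\sigma_j^\alpha)$,
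\[
\bra\cO\ket=\frac{\big\bra\cO\prod_{\alpha\leq n}(1+g^\alpha)\big\ket'}{(1+\bra g^1\ket')^{n}} .
\]
Expand the product and the denominator, using new replicas for the latter. This gives a sum of terms $\pm\bra\cO\prod_{\alpha\in I}g^\alpha\ket'$, with $I$ a set of replicas. The number $\mathcal N_{np}$ of terms with $|I|=p$ is given by
\begin{equation}
\sum_{p\geq0}\mathcal N_{np}\,z^p=\Big(\frac{1+z}{1-z}\Big)^n .
\label{eq:gen}
\end{equation}
The term $p=0$ drops out because $\int\rmd U\chi=0$.

Given everything else, $j$ is uniform among the white sites other than $v$ and, for an ordinary bond, the neighbours of $i$. These exclusions cost $o(1)$. Averaging over $j$ and integrating against $\chi(U)\rmd U$ turns $\prod_{\alpha\in I}g^\alpha$ into
\[
\sum_{n(\ell')=p}\mu_{\ell'}^k\;Y_{\ell'}(i)\cdot Q_{\ell'} ,
\]
evaluated on the replicas in $I$. By Cauchy--Schwarz its modulus is at most $\theta^pX_p$. Each term is therefore bounded by
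\[
\theta^pD_\ell^{1/2}\,\big(\bra|Q_\ell|^2\ket'\,\bra X_p^2\ket'\big)^{1/2}.
\]

We now restore the bond. For a non-negative function of $p$ replicas, $\bra f\ket'\leq e^{2\beta p}\bra f\ket$, whatever the end site and the matrix of the restored bond. We may thus average the bound over these with their law under $\E_t$. Summing over $b$ and using (\ref{eq:lln}), we obtain
\begin{equation}
\Big|\frac{\rmd}{\rmd t}\E_t\bra\cO\ket\Big|\leq4c_*\,D_\ell\,y_\ell\;e^{\beta n}\sum_{p\geq1}\mathcal N_{np}(\theta e^\beta)^p\,x_p+o(1).
\label{eq:step1}
\end{equation}
The series converge uniformly in $N$, since $\theta e^\beta<1$.

\subsection{Removing the mean field}

At $t=0$ the spin $\sigma_v$ still appears in the exponent $\gamma N_w|\Pi M_w|^2$, through a term $2\gamma\,\Pi M_w\cdot\sigma_v+O(N^{-1})$. We switch off this dependence linearly. The derivative of $\bra\cO\ket$ is a sum of $n$ covariances with this term. The intermediate Gibbs measures have density at most $e^{4\gamma}+o(1)$ with respect to the full one. By Cauchy--Schwarz and (\ref{eq:lln}), the total change in $\E_0\bra\cO\ket$ is at most
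\begin{equation}
4\gamma n\,e^{2\gamma(n+1)}D_\ell\,y_\ell\,y_{(1)}+o(1)\leq C\,2^nD_\ell\,y_\ell\,x_1+o(1).
\label{eq:step2}
\end{equation}
Here we used $\gamma\leq\frac14$, and the fact that $w_{(1)}$ is bounded below on $[\beta_*,1/10]$.

What remains is $o(1)$. Indeed, the cluster is a tree with probability $1-o(1)$. Rotate $\sigma_v$ by any $h\in SO(d)$. Rotate each grey spin of the cluster by the conjugate of $h$ that leaves the internal matrices fixed. The matrices on $\partial v$ are now Haar distributed, so their law is unchanged. Also $Q_\ell$ changes only by $O(N^{-1})$. Averaging over $h$ replaces $Y_\ell(v)$ by $\Pi_0Y_\ell(v)$, which is orthogonal to $Q_\ell$.

\subsection{Closing the inequalities}

We pass to the limit along the given sequence. Since $q_\ell=D_\ell y_\ell^2$, the bounds (\ref{eq:step1}) and (\ref{eq:step2}) give
\[
y_\ell\leq C\Big[e^{\beta n}\sum_{p\geq1}\mathcal N_{np}(\theta e^\beta)^px_p+2^nx_1\Big].
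\]
Put $\mathcal X=\sup_p3^{-p}x_p$. For $\beta\leq1/10$ we have $3\theta e^\beta<0.349$, and hence
\[
e^\beta\,\frac{1+3\theta e^\beta}{1-3\theta e^\beta}<2.3 .
\]
By (\ref{eq:gen}) there is thus a constant $C_1=C_1(d,\rho)$ with
\begin{equation}
y_\ell\leq C_1\,(2.3)^{n(\ell)}\mathcal X .
\label{eq:gain}
\end{equation}
The essential point is that $2.3<3$. For any finite set $\mathcal F$ of modes, (\ref{eq:gain}) gives
\[
9^{-n}x_n^2\leq\sum_{\ell\in\mathcal F}y_\ell^2+\mathcal X^2\Big[C_1^2\,(2.3/3)^{2n}\sum_{n(\ell)=n,\ \ell\notin\mathcal F}w_\ell\Big].
\]
For large $n$ the bracket is at most $\frac12$ for any $\mathcal F$. For the finitely many other $n$ it is at most $\frac12$ once $\mathcal F$ is large enough. This choice can be made uniformly in $\beta$, because $\sum_l\lambda_lD_l$ converges uniformly on $[\beta_*,1/10]$. Taking the supremum over $n$ gives $\mathcal X^2\leq2\sum_{\ell\in\mathcal F}y_\ell^2$. Inserting this in (\ref{eq:gain}) proves (\ref{eq:finite}). \qed

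\section{The ferromagnetic to spin-glass transition}

\subsection{Choice of the interpolation}

Let $\beta>\beta_*$, so that $\lambda>\rho$, and fix $\mu_0\in(0,\rho)$. Call a mode \emph{low} if $\mu_\ell\geq\mu_0$, and \emph{high} otherwise. There are finitely many low modes, and $(1)$ is one of them. Call $\beta$ \emph{regular} if no low mode has $\mu_\ell=\rho$, and no two low modes of different lengths have the same $\mu_\ell$.

Irregular values are rare. Let $j_0$ be the first positive zero of the Bessel function $J_{d/2-1}$. The first positive zero increases strictly with the order \cite{W}, so each $\lambda_l(\beta)$ has a simple pole at $\beta=\mathrm ij_0$. Hence the meromorphic function $\mu_\ell(\beta)$ has a pole of order $n(\ell)$ there. It is therefore not constant, and it differs from the functions belonging to modes of other lengths. On a compact interval of $\beta$ only finitely many modes are ever low. Such an interval thus contains only finitely many irregular values.

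For regular $\beta$, choose two polynomials $p_\pm$ with
\[
p_\pm(\mu_\ell)=(-1)^{n(\ell)-1}\ \text{ for all low }\ell,\qquad p_\pm(\rho)=\pm1 .
\]
For a large integer $K$, define coefficients $a_k^\pm$ by
\[
(z/\rho)^Kp_\pm(z)=\sum_{k\in\mathcal K}a_k^\pm z^k,\qquad \mathcal K=\{K,\ldots,K+\max\deg p_\pm\}.
\]
We follow two paths in the parameter space, for $0\leq t\leq t_0$:
\begin{align}
&\text{(a)}\qquad r_k=\rho^k+t\,a_k^-/\tau_k,\qquad \gamma=(t_0-t)/2,\\
&\text{(b)}\qquad r_k=\rho^k-t\,a_k^+/\tau_k,\qquad \gamma=0 .
\end{align}
On both paths, (\ref{eq:Lambda}) becomes
\[
\Lambda=\Lambda(\bar r)-\frac{4t}{1-\eta}+\frac{2t^2}{1-\eta}\sum_k\frac{(a_k^\pm)^2}{\tau_k}.
\]
Put $\zeta=\rho^2e^{-2c_*}/4$. By (\ref{eq:tau}), both $\sum_k(a_k^\pm)^2/\tau_k$ and $\max_k|a^\pm_k|/\tau_k$ are at most $C\zeta^{-K}$. We take
\begin{equation}
t_0=\zeta^K/C_2 ,
\end{equation}
with $C_2$ large and independent of $K$ and $c$. Then $|r_k|\leq1/d$ and $\gamma\leq\frac14$ throughout, and at $t=t_0$ we have $\Lambda\leq1+(c-c_*)-2t_0$. So if $c\leq c_*+t_0$, Lemma \ref{lem:info} applies at the end of both paths.

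Let $n_0$ be the largest length of a low mode, and put $\epsilon_K=(\mu_0/\rho)^K$. Insert the paths in (\ref{eq:dr}). Each low mode contributes $(\mu_\ell/\rho)^Kq_\ell/n(\ell)$, with a plus sign on path (a) and a minus sign on path (b). The coefficient of $q_{(1)}$ is at least $1$. By (\ref{eq:dgamma}), the decrease of $\gamma$ on path (a) uses up at most half of it. With $C_3$ a bound for $|p_\pm|$ on $[0,1]$, we obtain
\[
\frac{\rmd\psi_N}{\rmd t}\geq\epsilon_K\mathcal B\ \text{ on (a)},\qquad \frac{\rmd\psi_N}{\rmd t}\leq-\epsilon_K\mathcal B\ \text{ on (b)},
\]
where
\begin{equation}
\mathcal B=\frac1{2n_0}\sum_{\ell\ \mathrm{low}}q_\ell-C_3\sum_{\ell\ \mathrm{high}}(\mu_\ell/\mu_0)^Kq_\ell .
\label{eq:B}
\end{equation}
Suppose that $\liminf_N\mathcal B\geq-\Delta$ at every point of both paths. We show below that $\mathcal B$ is bounded, so Fatou's lemma applies. Together with Lemma \ref{lem:info} it gives, for $c\leq c_*+t_0$,
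\begin{equation}
\begin{aligned}
\psi_N(\bar r,t_0/2)&\leq\psi_N^0+t_0\epsilon_K\Delta+o(1),\\
\psi_N(\bar r,0)&\geq\psi_N^0-t_0\epsilon_K\Delta-o(1).
\end{aligned}
\label{eq:sandwich}
\end{equation}
By (\ref{eq:jensen}) it follows that
\begin{equation}
\limsup_Nm_N^2\leq\frac{4\,\epsilon_K\Delta}{1-\eta}.
\label{eq:mbound}
\end{equation}

To bound the high modes, choose $K_0$ with $9g_{K_0}(1)<1$. Then
\[
\sum_\ell\mu_\ell^{K_0}\,9^{n(\ell)}D_\ell=\sum_{n\geq1}[9g_{K_0}(1)]^n<\infty .
\]
High modes have $\mu_\ell<\mu_0$, so by dominated convergence
\begin{equation}
S_K=\sum_{\ell\ \mathrm{high}}(\mu_\ell/\mu_0)^K\,9^{n(\ell)}D_\ell\ \longrightarrow\ 0\qquad(K\to\infty).
\label{eq:SK}
\end{equation}
Since $q_\ell\leq D_\ell$, this also shows that $\mathcal B$ is bounded for $K\geq K_0$.

\subsection{Displacement of the phase boundary}

\begin{theorem}\label{th:main}
Let $d\geq2$, and let $\rho$ be such that $\beta_*<1/10$. For all but finitely many $\beta\in(\beta_*,1/10]$ there is $\delta>0$ such that, for all $c_*\leq c\leq c_*+\delta$,
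\[
m_N\to0,\qquad \phi_N-\phi_N|_{\rho=0}\to0,\qquad \limsup\phi_N<0 .
\]
The system is thus in phase SG, where the conjecture of \cite{C} predicts phase F.
\end{theorem}

\begin{proof}
Choose $\mu_0$ so small that the modes in $\mathcal F$ are low for all $\beta\in[\beta_*,1/10]$, and let $\beta$ be regular. By Lemma \ref{lem:finite} and dominated convergence, every subsequential limit of (\ref{eq:B}) obeys
\[
\mathcal B\geq\Big(\frac1{2n_0}-CC_3S_K\Big)\sum_{\ell\ \mathrm{low}}q_\ell .
\]
The constant $C$ does not depend on $K$. By (\ref{eq:SK}) we can fix $K$ so that the bracket is positive. Then $\Delta=0$, and (\ref{eq:mbound}) gives $m_N\to0$ with $\delta=t_0$. Since $\psi_N$ increases with $\gamma$, (\ref{eq:sandwich}) also gives $\psi_N(\bar r,0)-\psi_N^0\to0$. Finally $c\lambda^2>c_*\rho^2=1$, so the last claim follows from Lemma \ref{lem:sg} below.
\end{proof}

\subsection{Arbitrary bias and temperature}

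Without Lemma \ref{lem:finite} the same interpolation still gives the following.

\begin{theorem}\label{th:flat}
Let $d\geq2$ and $0<\rho\leq1/d$. For all but countably many $\beta>\beta_*$, and for every $s>0$, there is a constant $C_s$ such that
\[
\limsup_{N\to\infty}m_N^2\leq C_s\,(c-c_*)^s\qquad\text{for all }c\geq c_* .
\]
\end{theorem}

\begin{proof}
Exclude the countably many $\beta$ that are irregular for some $\mu_0$, and put $\mu_0=\rho\,\zeta^s$. This is possible because $\zeta$ does not depend on $\mu_0$. For $K\geq K_0$ we may take $\Delta=C_3S_{K_0}$. Then (\ref{eq:mbound}) gives $\limsup m_N^2\leq C\zeta^{sK}$ whenever $c-c_*\leq\zeta^K/C_2$. For small $c-c_*>0$, choose the largest such $K$. For $c=c_*$, let $K\to\infty$. For the remaining $c$, use $m_N\leq1$.
\end{proof}

\section{Transitions away from the paramagnetic state}

In this section we use a graph of $B=\lfloor cN/2\rfloor$ bonds with independent uniform end sites. It can be coupled to the original graph so that they differ in $o(N)$ bonds. This changes the logarithm of $Z$, or of any restriction of $Z$ to a set of configurations, by $o(N)$.

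\subsection{Paramagnetic to ferromagnetic transition}

\begin{theorem}\label{th:PF}
For each $d\geq2$ there is $\rho_0>0$ such that the following holds for $\rho\leq\rho_0$ and $c>c_*$. The system is in phase P if $\lambda<1/(c\rho)$, and in phase F if $1/(c\rho)<\lambda<c^{-1/2}$.
\end{theorem}

\begin{proof}
In both cases $c\lambda^2<1$ and $\lambda<\rho$. For a fixed configuration, the factor of a random bond has mean $1+d\rho\lambda|\Pi M|^2$. Under $\nu^N$ the magnetization has a Cram\'er rate function $I$ with $I(M)\geq\frac d2|M|^2$ and $I(M)=\frac d2|M|^2+O(|M|^4)$. For the partition function restricted to $M$ in a closed set $\mathcal A$, this gives
\begin{equation}
\limsup\frac1N\log\E Z(\mathcal A)\leq\sup_{M\in\mathcal A}\frac d2(c\rho\lambda-1)|M|^2 .
\label{eq:upper}
\end{equation}
In the appendix we show that, for all small $m\geq0$,
\begin{equation}
\liminf\phi_N\geq\frac d2(c\rho\lambda-1)m^2-Cm^4 .
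\label{eq:lower}
\end{equation}
Recall also that $N^{-1}\log Z$ concentrates.

If $c\rho\lambda<1$, then (\ref{eq:upper}) and (\ref{eq:lower}) with $m=0$ give $\phi_N\to0$. By (\ref{eq:upper}) and Markov's inequality, each set $|M|\geq\epsilon$ has exponentially small Gibbs weight with high probability. If $c\rho\lambda>1$, then (\ref{eq:lower}) gives $\liminf\phi_N>0$. Now (\ref{eq:upper}) shows that the set $|M|\leq\epsilon$ has exponentially small weight for small $\epsilon$.
\end{proof}

\subsection{Failure of the paramagnetic solution}

The next argument is a standard combination of the Kesten--Stigum estimator \cite{KS} with the planting method, as in \cite{CKPZ}. We include it since the spins here are continuous.

\begin{lemma}\label{lem:sg}
If $\rho=0$ and $c\lambda^2>1$, then $\limsup\phi_N<0$.
\end{lemma}

\begin{proof}
Here $\E Z=1$, so weighting the disorder by $Z$ defines a probability measure, with average $\E_*$. It is generated by drawing independent uniform vectors $\xi_i$, and then each $U_{ij}$ with density $1+g(\xi_i\cdot U\xi_j)$. Reveal each $\xi_i$ with probability $\epsilon$, and let $Z_\epsilon$ be the partition function with the revealed spins frozen at $\xi_i$. Then $\E_*|\log Z_\epsilon-\log Z|\leq2\beta c\epsilon N$, and the Gibbs measure of $Z_\epsilon$ is the posterior law of $\xi$.

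Adding a bond raises $\E_*\log Z_\epsilon$ by $\E_*\int\rmd U\,z\log z$, where $z=\bra1+g(\sigma_i\cdot U\sigma_j)\ket$ and $i,j$ are uniform. Put $u_i=\bra\sigma_i\ket$ and $\bar q=\E_*|u_i|^2$. By the orthogonality relations, the average of $\int\rmd U\,z\;u_i\cdot Uu_j$ over $i,j$ is at least
\[
\lambda\Big\bra\Big(N^{-1}\sum_iu_i\cdot\sigma_i\Big)^2\Big\ket\geq\lambda\Big(N^{-1}\sum_i|u_i|^2\Big)^2 .
\]
Pinsker's inequality then shows that the increment is at least $\frac12\lambda^2\bar q^{\,4}$.

Suppose that $c'N/2$ bonds are present, with $c'\lambda^2>1$. Estimate $\xi_i$ by the sum $\hat\xi$ of the vectors $U_{ii_1}\cdots U_{i_{L-1}i_L}\xi_{i_L}$, over the paths of length $L$ from $i$ to a revealed site. On the limiting tree,
\[
\E_*\,\xi_i\cdot\hat\xi=\epsilon(c'\lambda)^L,\qquad \E_*|\hat\xi|^2=\epsilon c'^L+\epsilon^2\sum_{p=1}^Lc'^{L+p}\lambda^{2p}.
\]
Apply Cauchy--Schwarz to a truncation of $\hat\xi$, and let $N\to\infty$. Then remove the truncation and let $L\to\infty$. This gives $\liminf\bar q\geq1-1/(c'\lambda^2)$, for every $\epsilon>0$. Summing the increments and letting $\epsilon\to0$, we find $\liminf N^{-1}\E_*\log Z>2\kappa$ for some $\kappa>0$.

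By gauge invariance the law of $Z$ given $\xi$ does not depend on $\xi$. Bounded differences therefore give $\E[Z\,;\,Z<e^{\kappa N}]\leq e^{-\kappa'N}$ for some $\kappa'>0$. Under the original law the event $Z\geq e^{\kappa N}$ has probability at most $e^{-\kappa N}$. Hence $Z\leq e^{-\kappa'N/2}$ with high probability. Since $|\log Z|\leq2\beta B$, the claim follows.
\end{proof}

\section{Summary of transitions and explicit results for $d=2,3$}

Theorems \ref{th:main} and \ref{th:PF} together prove re-entrance. Fix $d\geq2$ and a small enough $\rho$. Take a non-exceptional $\beta_1\in(\beta_*,1/10]$, and any $c$ with $c_*<c\leq c_*+\delta(\beta_1)$. On cooling at this fixed connectivity we find
\begin{align*}
&\text{P} &&\text{for}\quad \lambda(\beta)<1/(c\rho),\\
&\text{F} &&\text{for}\quad 1/(c\rho)<\lambda(\beta)<c^{-1/2},\\
&\text{SG} &&\text{at}\quad \beta=\beta_1 .
\end{align*}
The second interval is not empty because $c>c_*$. It lies above the temperature $1/\beta_1$ because $c^{-1/2}<\rho<\lambda(\beta_1)$. The P$\to$F line of \cite{C} is thus exact in this range, while the conjectured F$\to$SG line is not.

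Write $A=d\rho$. For XY spins we have $\lambda=I_1(\beta)/I_0(\beta)$ and $c_*=4/A^2$. For Heisenberg spins we have $\lambda=\coth\beta-1/\beta$ and $c_*=9/A^2$. In both cases Theorem \ref{th:main} applies for all $0<A\leq0.099$. The triple point then lies at $T_*\approx J/A$. Since the exceptional set is finite, it avoids an interval immediately below $T_*$. As $A\to0$, the range $10J\leq T<T_*$ covers all but a vanishing fraction of the conjectured boundary.

The resonant phase diagrams drawn in \cite{C}, with $A=\frac12$ and $A=1$, are covered by Theorem \ref{th:flat}. At all non-exceptional temperatures it excludes a transition on the horizontal line with a jump in the magnetization, or with any finite critical exponent.

\section{Discussion}

We have shown that the Parisi--Toulouse hypothesis fails for finitely connected vector spins in every dimension, and that cooling can destroy their ferromagnetic order. The reason is visible in (\ref{eq:dr}) and (\ref{eq:Lambda}). The free energy weighs the bias of a $k$-chain by powers $\mu_\ell^k$, led by $\lambda^k$, whereas the information threshold weighs it by $\rho^k$. A transition at $c_*$ would need the two to match. They do match at the triple point, where $\lambda=\rho$, and generically they do not below it. The proof never solves the spin-glass phase. The bound on the displacement is exponentially small in $c_*$ and is not meant to be sharp. A small shift is consistent with the numerical agreement reported in \cite{C}.

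Several questions remain open. We have proved a strictly positive displacement only for $T\geq10J$, which requires $c_*$ of order $100d^2$ or more. This restriction enters only through Lemma \ref{lem:finite}, and at lower temperatures we have only Theorem \ref{th:flat}. We do not know whether the exceptional temperatures have any physical meaning. The method needs chains, so it says nothing about regular graphs. Finally, Lemma \ref{lem:info} uses the fact that the density (\ref{eq:ens}) contains a single harmonic. The binary chiralities of \cite{C}, and their mixture of identity and Haar rotations, are not covered.

\appendix
\section{Details of the lower bound (\ref{eq:lower})}

We use the replica coupling method of Guerra and Toninelli \cite{GT}. Throughout, $c\lambda^2<1$ and $\lambda<\rho\leq\rho_0$.

Let $\nu_m$ be the exponential tilt of $\nu$ with mean $m\ev$, and let $\Omega=\{|M-m\ev|\leq N^{-1/3}\}$. Let $Z_j$ be the partition function of the first $j$ bonds, with reference measure $\nu_m^N$ restricted to $\Omega$. Then
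\[
\log Z\geq\log Z_B-NI(m\ev)-o(N).
\]
On $\Omega$ the factor of a random bond has mean $\bar z+o(1)$, where $\bar z=1+d\rho\lambda m^2$. Put
\[
\Delta_j=N^{-1}(j\log\bar z-\E\log Z_j).
\]
We have $\Delta_0=o(1)$, and it suffices to prove $\Delta_B\leq Cm^4+o(1)$.

For two configurations, let $\Gamma(\sigma,\sigma')$ be the average of $g(\sigma_i\cdot U\sigma_{i'})\,g(\sigma'_i\cdot U\sigma'_{i'})$ over a random bond $(i,i',U)$. Since $\int P_\rho(\rmd U)R(U)=\Pi_0+\rho\Pi$,
\begin{gather*}
\Gamma=\Big|\frac1N\sum_i\Phi(\sigma_i,\sigma_i')\Big|^2,\\
\Phi(\sigma,\sigma')=\bigoplus_{l,l'\geq1}\sqrt{\lambda_l\lambda_{l'}}\,(\Pi_0+\sqrt\rho\,\Pi)\,Y_l(\sigma)\otimes Y_{l'}(\sigma').
\end{gather*}
A second-order bound on the logarithm gives
\begin{equation}
N(\Delta_{j+1}-\Delta_j)\leq C\,\E\bra\Gamma\ket_j+o(1).
\label{eq:A1}
\end{equation}
On $\Omega^2$ the product of the two factors of a random bond has mean at most $\bar z^2e^{\Gamma+o(1)}$. Choose $\epsilon>0$ with $(c+2\epsilon)\lambda^2<1$. Two applications of Jensen's inequality give
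\begin{equation}
\epsilon\,\E\bra\Gamma\ket_j\leq\frac1N\E\log\bra e^{\epsilon N\Gamma}\ket_j\leq2\Delta_j+\frac1N\log\int\rmd\nu_m^{2N}\,e^{(c/2+\epsilon)N\Gamma}+o(1).
\label{eq:A2}
\end{equation}
We show that the logarithmic term on the right is at most $Cm^4+o(1)$. Gronwall's inequality applied to (\ref{eq:A1}) and (\ref{eq:A2}) then completes the proof.

First let $m=0$, and write $\Phi=\lambda(s,\Phi')$. Here $s$ stands for the component $\Pi_0\,Y_1\otimes Y_1$, which has the same law as the vector $s_i$ in Lemma \ref{lem:info}. The remainder $\Phi'$ has mean zero and is uncorrelated with $s$. Since $\theta=d\lambda+O(\lambda^2)$, it obeys
\[
|\Phi'|^2\leq\rho d^2+\theta^2/\lambda^2-d^2\leq C\rho .
\]
In this paragraph the constants depend only on $d$. Put $u=\min\{|a|^2,1\}$. The Taylor coefficients of $\E e^{a\cdot s}$ in $|a|$ are at most those of $e^{|a|^2/2}$, and the even ones are strictly smaller from fourth order on. Hence
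\[
\log\E e^{a\cdot s}\leq\tfrac12|a|^2-\kappa u^2
\]
for some $\kappa>0$. Under the tilt $e^{a\cdot s}$ the mean of $\Phi'$ has norm at most $C\sqrt\rho\,u$. Hoeffding's lemma now gives
\[
\log\E e^{a\cdot s+b\cdot\Phi'}\leq\tfrac12|a|^2-\kappa u^2+C\sqrt\rho\,u|b|+C\rho|b|^2\leq\tfrac12(|a|^2+|b|^2),
\]
provided that $\rho_0$ is small enough.

For small $m>0$, the density of $\nu_m^2$ with respect to $\nu^2$ is $1+O(m)$. The mean $\bar\Phi$ of $\Phi$ is $O(m^2)$, since each of the two tensor factors has mean $O(m)$. The function $\log\E e^{h\cdot(\Phi-\bar\Phi)}$ differs from its value at $m=0$ by at most $Cm|h|^2$. For $|h|\geq1$ this follows from the bound on the density, and for $|h|\leq1$ from comparing Hessians. It is therefore at most $\frac12v|h|^2$, with $v=\lambda^2+Cm$.

By the entropy inequality, any law $\pi$ of the pair $(\sigma,\sigma')$ then obeys $|\E_\pi\Phi-\bar\Phi|^2\leq2v\,D(\pi\|\nu_m^2)$. The theorems of Sanov and Varadhan bound the limit of the logarithmic term in (\ref{eq:A2}) by
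\[
\sup_{x\geq0}\Big[\Big(\frac c2+\epsilon\Big)(x+|\bar\Phi|)^2-\frac{x^2}{2v}\Big].
\]
For small $m$ we have $(c+2\epsilon)v<1$, so this is at most $C|\bar\Phi|^2\leq Cm^4$, as required. \qed

\begin{thebibliography}{99}
\bibitem{VB} Viana L and Bray A J 1985 \emph{J. Phys. C} \textbf{18} 3037
\bibitem{C} Coolen A C C, Skantzos N S, P\'erez Castillo I, P\'erez Vicente C J, Hatchett J P L, Wemmenhove B and Nikoletopoulos T 2005 Finitely connected vector spin systems with random matrix interactions, arXiv:cond-mat/0504690
\bibitem{SPH} Skantzos N S, P\'erez Castillo I and Hatchett J P L 2005 \emph{Phys. Rev. E} \textbf{72} 066127
\bibitem{LR} Lupo C and Ricci-Tersenghi F 2017 Approximating the XY model on a random graph with a $q$-state clock model, arXiv:1610.02014
\bibitem{DNR} Del Bono L M, Nicoletti F and Ricci-Tersenghi F 2024 Analytical solution to Heisenberg spin glass models on sparse random graphs and their de Almeida--Thouless line, arXiv:2406.16836
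\bibitem{PT} Parisi G and Toulouse G 1980 \emph{J. Physique Lett.} \textbf{41} L361
\bibitem{N} Nishimori H 1981 \emph{Prog. Theor. Phys.} \textbf{66} 1169
\bibitem{ON} Ozeki Y and Nishimori H 1993 \emph{J. Phys. A} \textbf{26} 3399
\bibitem{CCCST} Carlson J M, Chayes J T, Chayes L, Sethna J P and Thouless D J 1990 \emph{J. Stat. Phys.} \textbf{61} 987
\bibitem{CKR} Castellani T, Krzakala F and Ricci-Tersenghi F 2005 Spin glass models with ferromagnetically biased couplings on the Bethe lattice, arXiv:cond-mat/0403053
\bibitem{JMR} Javanmard A, Montanari A and Ricci-Tersenghi F 2016 Phase transitions in semidefinite relaxations, arXiv:1511.08769
\bibitem{T} Toulouse G 1980 \emph{J. Physique Lett.} \textbf{41} L447
\bibitem{P} Pei Y R 2026 Vertical and reentrant ferromagnetic boundaries below the Nishimori point, arXiv:2609.37479
\bibitem{AG} Aizenman M and Grimmett G 1991 \emph{J. Stat. Phys.} \textbf{63} 817
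\bibitem{MPW} Moitra A, Perry W and Wein A S 2016 How robust are reconstruction thresholds for community detection? \emph{Proc. 48th ACM Symposium on Theory of Computing}
\bibitem{FL} Franz S and Leone M 2003 \emph{J. Stat. Phys.} \textbf{111} 535
\bibitem{H} van der Hofstad R 2024 \emph{Random Graphs and Complex Networks} vol 2 (Cambridge University Press)
\bibitem{S} Simon B 1980 \emph{Commun. Math. Phys.} \textbf{77} 111
\bibitem{LY} Lasota A and Yorke J A 1973 \emph{Trans. Amer. Math. Soc.} \textbf{186} 481
\bibitem{W} Watson G N 1944 \emph{A Treatise on the Theory of Bessel Functions} 2nd edn (Cambridge University Press) ch 15
\bibitem{KS} Kesten H and Stigum B P 1966 \emph{Ann. Math. Statist.} \textbf{37} 1463
\bibitem{CKPZ} Coja-Oghlan A, Krzakala F, Perkins W and Zdeborov\'a L 2018 \emph{Adv. Math.} \textbf{333} 694
\bibitem{GT} Guerra F and Toninelli F L 2004 The high temperature region of the Viana--Bray diluted spin glass model, arXiv:cond-mat/0302401
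\end{thebibliography}

\end{document}
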